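\documentclass[12pt]{article}
\usepackage{amssymb}
\newtheorem{proposition}{\quad\large Proposition}
\newtheorem{lemma}{\quad\large Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{A Short Proof of the Limit Theorems\\ for the Bernoulli Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Gnedin found a two-term expansion of the mean, the asymptotics of the variance and a central limit theorem for the number of parts in the Bernoulli sieve. We derive all three, under the original assumptions, from one identity: the mean number of parts is the expected value of the renewal function at an independent random point. The proof needs no recursions, no poissonisation and no limiting point process.

\vskip0.5cm

\par {\bf 1.} Let $X_1,X_2,\ldots$ be independent random variables with a common distribution $\omega$ on $]0,1[\,$. A game begins with $n$ players. In round $k$, given $X_k$, each remaining player leaves with probability $X_k$, independently of the others and of the past. The game stops when nobody is left. Call a round {\it void} if it is played but no player leaves. The numbers of players leaving in the other rounds form a random composition of $n$, known as the Bernoulli sieve. We study its number of parts $K_n$.

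\par Put
$$
\mu=\E\,|\log(1-X_1)|,\quad \nu=\E\,|\log(1-X_1)|^2,\quad
\sigma^2=\nu-\mu^2,\quad \lambda=\E\,|\log X_1|.
$$
Unless stated otherwise, we make the assumptions of Gnedin \cite{G}:
\begin{equation}\label{ass}
\nu<\infty,\qquad \lambda<\infty,\qquad -\log(1-X_1)\mbox{ is nonlattice}.
\end{equation}
The last one means that $\omega$ is not concentrated on a sequence $(1-x^j)$, and it implies $\sigma>0$. The main results of \cite{G} (Propositions 5, 6 and 7 of the preprint) are that, as $n\to\infty$,
\begin{equation}\label{mean}
\E K_n=\frac{\log n+\gamma-\lambda}{\mu}+\frac{\nu}{2\mu^2}+o(1),
\end{equation}
\begin{equation}\label{var}
{\rm Var}\,K_n\sim\frac{\sigma^2}{\mu^3}\,\log n,
\end{equation}
\begin{equation}\label{clt}
\frac{K_n-\mu^{-1}\log n}{\sigma\mu^{-3/2}\sqrt{\log n}}\ \stackrel{d}{\to}\ {\cal N}(0,1),
\end{equation}
where $\gamma$ is Euler's constant. (The square root in (\ref{clt}) is missing, by a misprint, in the preprint.) The proof in \cite{G} treats the moments through linear recursions, using a comparison with a stationary Markov chain and two summation formulas for harmonic numbers. The normal limit is then deduced from the moments.

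\par The closest later work is by Gnedin, Iksanov, Negadajlov and R\"osler \cite{GINR}. They write $K_n$ as the total number of rounds, which is a renewal count, less the number $V_n$ of void rounds. We take this decomposition from them. The difficulty lies in controlling $V_n$. In \cite{GINR} it is shown to converge in distribution by poissonisation, the key renewal theorem and depoissonisation, and this gives (\ref{clt}). Convergence of $\E V_n$ is obtained there by complex analysis under stronger moment conditions. Those conditions were removed in \cite{GIR} by means of a limiting point process and a uniform tail estimate. See \cite{PY} for a simpler description of the limit model, and \cite[Section 7]{Over}, where convergence of all moments of $V_n$ is also stated. Another approach \cite{GIM}, through perturbed random walks and poissonisation, gives limit laws for $K_n$ even when $\lambda=\infty$.

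\par These papers prove much more than (\ref{clt}). For (\ref{mean})--(\ref{clt}), however, no limit theorem for $V_n$ is needed. The identity of Lemma 1 gives (\ref{mean}) at once, and it also bounds $\E V_n$ uniformly in $n$. The Markov property turns this into a bound on $\E V_n^2$, after which (\ref{var}) and (\ref{clt}) are read off from the renewal process. We use only textbook renewal theory, recalled next.

\vskip0.5cm

\par {\bf 2.} We work with the renewal representation of \cite{G}. Let
$$
\xi_k=-\log(1-X_k),\qquad \eta_k=-\log X_k,\qquad S_0=0,\qquad S_k=\xi_1+\ldots+\xi_k .
$$
Give the players independent standard exponential tags $E_1,E_2,\ldots$, independent of $X=(X_k)$, and let player $i$ leave in round $k$ if $S_{k-1}\leq E_i<S_k$. Given $X$, the players act independently, and each leaves in round $k$ with probability
\begin{equation}\label{Y}
Y_k=(1-X_1)\cdots(1-X_{k-1})X_k=e^{-(S_{k-1}+\eta_k)},
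\end{equation}
as the rules of the game require. For real $t$ define
$$
N(t)=\#\{k\geq0:\ S_k\leq t\},\qquad U(t)=\E N(t),
$$
both of which vanish for $t<0$. The game ends when the player with the largest tag $T_n=\max(E_1,\ldots,E_n)$ leaves. It therefore lasts $N(T_n)$ rounds, and
\begin{equation}\label{dec}
K_n=N(T_n)-V_n .
\end{equation}
The variable $T_n$ is independent of $X$, increases to infinity almost surely, and is distributed as a sum of independent exponential variables with rates $1,\ldots,n$. Thus
\begin{equation}\label{T}
\E T_n=\sum_{j=1}^n\frac1j=\log n+\gamma+o(1),\qquad {\rm Var}\,T_n=\sum_{j=1}^n\frac1{j^2}<2 .
\end{equation}

\par Write $D(t)=N(t)-t/\mu$ for $t\geq0$. For a nonlattice renewal process with $\nu<\infty$, as $t\to\infty$,
\begin{equation}\label{R1}
U(t)=\frac t\mu+\frac{\nu}{2\mu^2}+o(1),
\end{equation}
\begin{equation}\label{R2}
D(t)/\sqrt t\ \stackrel{d}{\to}\ {\cal N}(0,\sigma^2\mu^{-3}),
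\end{equation}
\begin{equation}\label{R3}
\E D(t)^2\sim\sigma^2\mu^{-3}\,t ,
\end{equation}
and $U(t)$ and $\E D(t)^2$ are bounded on bounded intervals. See \cite[Sections XI.3 and XI.5]{Feller} and \cite[Chapter 2]{Gut}.

\vskip0.5cm

\par {\large Remark.} Facts (\ref{R1}) and (\ref{R2}) are also used in \cite{G}. For completeness we recall the standard proof of (\ref{R3}). The variable $\tau=N(t)=\min\{k:S_k>t\}$ is a stopping time with mean $U(t)\sim t/\mu$, and
$$\mu D(t)=(S_\tau-t)-(S_\tau-\mu\tau).$$
By Wald's second identity, $\E(S_\tau-\mu\tau)^2=\sigma^2U(t)$. For any $a>0$ we have $(S_\tau-t)^2\leq\xi_\tau^2\leq a^2+\sum_{k\leq\tau}\xi_k^2\,1_{\{\xi_k>a\}}$, so by Wald's first identity
$$\E(S_\tau-t)^2\leq a^2+U(t)\,\E\,\xi_1^2\,1_{\{\xi_1>a\}}.$$
As $a$ is arbitrary, $\E(S_\tau-t)^2=o(t)$. This gives (\ref{R3}), and the same estimates give local boundedness.

\vskip0.5cm

\par {\bf 3.} The proof rests on the following observation. The chance that $n$ tags hit a given set of probability $y$ depends only on $y$, so the set may be replaced by the half-line $[-\log y,\infty[\,$. A half-line is hit precisely when it contains $T_n$.

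\par Let $\eta$ be a copy of $\eta_1$, independent of $X$ and of the tags.

\begin{lemma} For every $\omega$ and every $n\geq1$,
$$\E K_n=\E\,U(T_n-\eta).$$
\end{lemma}
{\it Proof.} By (\ref{Y}),
$$
\Prob(\mbox{someone leaves in round }k\,|\,X)=1-(1-Y_k)^n=\Prob(T_n\geq S_{k-1}+\eta_k\,|\,X).
$$
Since $\eta_k$ is independent of $(S_{k-1},T_n)$, it may be replaced by $\eta$ after taking expectations. Summing over $k$,
$$
\E K_n=\sum_{k\geq1}\Prob(S_{k-1}\leq T_n-\eta)=\E\,U(T_n-\eta).\qquad\Box
$$

\vskip0.3cm

\par {\large Remark.} Expressing the mean number of occupied boxes through the counting function of the frequencies is a classical device \cite{Karlin,GHP}. A poissonised form for the sieve appears in \cite{GIM}, and an integral formula for $\E V_n$ equivalent to Lemma 1 appears in \cite[Section 5]{GINR}, where it is expanded into an alternating binomial sum. The gain here comes from reading the formula as a random shift of the argument of $U$.

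\begin{proposition} Under {\rm(\ref{ass})}, the expansion {\rm(\ref{mean})} holds.
\end{proposition}
{\it Proof.} Write $U(t)=\max(t,0)/\mu+u(t)$. By (\ref{R1}), $u$ is bounded on the real line and $u(t)\to\nu/(2\mu^2)$ as $t\to\infty$. Lemma 1 becomes
$$
\E K_n=\frac{\E T_n-\E\min(\eta,T_n)}{\mu}+\E\,u(T_n-\eta).
$$
Since $T_n\uparrow\infty$, we have $\E\min(\eta,T_n)\to\lambda$ by monotone convergence and $\E\,u(T_n-\eta)\to\nu/(2\mu^2)$ by bounded convergence. It remains to insert (\ref{T}). $\Box$

\vskip0.5cm

\par {\large Example.} For uniform $\omega$ we have $U(t)=1+t$ on $t\geq0$, and $\eta$ is standard exponential. Hence $\E\,U(t-\eta)=\int_0^t(1+t-y)e^{-y}\,{\rm d}y=t$. Lemma 1 gives $\E K_n=\E T_n=1+1/2+\ldots+1/n$, the familiar mean number of cycles of a uniform permutation.

\vskip0.5cm

\par {\bf 4.} The same identity shows that there are few void rounds. Let $c=\E\,U(\eta)$. This is finite because $U$ grows at most linearly and $\E\eta=\lambda<\infty$. The passage from the first moment to the second in the next lemma is the argument of Khas'minskii's lemma \cite{Khas}.

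\begin{lemma} For every $n\geq1$, $\ \E V_n\leq c\ $ and $\ \E V_n^2\leq c+2c^2$.
\end{lemma}
{\it Proof.} Restarting the walk at its first point in $]t-y,t]$ shows that $U(t)-U(t-y)\leq U(y)$ for all real $t$ and $y\geq0$. By (\ref{dec}) and Lemma 1,
\begin{equation}\label{EV}
\E V_n=\E\,[\,U(T_n)-U(T_n-\eta)\,]\leq\E\,U(\eta)=c .
\end{equation}
Let $I_k$ be the indicator that round $k$ is played and is void. Then $V_n=\sum_kI_k$ and
$$
V_n^2=V_n+2\sum_{k\geq1}I_k\sum_{j>k}I_j .
$$
Condition on the first $k$ rounds, which determine $I_k$. If $m\geq1$ players remain, the later rounds form a new game with $m$ players, so $\sum_{j>k}I_j$ has conditional mean $\E V_m\leq c$. If none remain, this sum is zero. Therefore $\E V_n^2\leq(1+2c)\,\E V_n\leq c+2c^2$. $\Box$

\vskip0.5cm

\par {\bf 5.} The variance and the normal limit now follow together.

\begin{proposition} Under {\rm(\ref{ass})}, the relations {\rm(\ref{var})} and {\rm(\ref{clt})} hold.
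\end{proposition}
{\it Proof.} By (\ref{dec}),
\begin{equation}\label{final}
K_n-\frac{\log n}{\mu}=D(T_n)+R_n,\qquad\mbox{where }\ R_n=\frac{T_n-\log n}{\mu}-V_n .
\end{equation}
The remainder $R_n$ is bounded in $L^2$, by (\ref{T}) and Lemma 2. The random time $T_n$ is independent of the process $D$.

\par By (\ref{R3}) and local boundedness, for each $\epsilon>0$ there is a constant $C$ such that $|\E D(t)^2-\sigma^2\mu^{-3}t|\leq\epsilon t+C$ for all $t\geq0$. Averaging over the law of $T_n$ gives $\E D(T_n)^2\sim\sigma^2\mu^{-3}\log n$. By (\ref{final}) and Proposition 1, $K_n-\E K_n$ differs from $D(T_n)$ by a term bounded in $L^2$. The triangle inequality in $L^2$ gives (\ref{var}).

\par Since $T_n\to\infty$, conditioning on $T_n$ and using (\ref{R2}) shows that $D(T_n)/\sqrt{T_n}$ converges in distribution to ${\cal N}(0,\sigma^2\mu^{-3})$. Also $T_n/\log n\to1$ and $R_n/\sqrt{\log n}\to0$ in probability. Slutsky's lemma applied to (\ref{final}) gives (\ref{clt}). $\Box$

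\vskip0.5cm

\par This completes the proof of (\ref{mean})--(\ref{clt}). We close with three by-products.

\vskip0.5cm

\par {\large Remarks.} The nonlattice condition matters only for the constant term in (\ref{mean}). Whenever $\nu<\infty$, Lorden's inequality \cite{Lorden} gives $0\leq u\leq\nu/\mu^2$, and (\ref{R2}) and (\ref{R3}) hold provided $\sigma>0$. So for lattice steps with $0<\sigma<\infty$ and $\lambda<\infty$ the same proof gives (\ref{var}), (\ref{clt}) and $\E K_n=\mu^{-1}\log n+O(1)$.

\par If we assume only $\mu<\infty$, then $U(t)\sim t/\mu$, so $U(T_n-\eta)/\log n\to1/\mu$ in probability. For $n\geq2$ these variables are bounded in $L^2$, by (\ref{T}) and the linear growth of $U$. Lemma 1 then gives $\E K_n\sim\mu^{-1}\log n$, the first-order result for the mean in \cite{G}.

\par If we assume only $\lambda<\infty$ and the nonlattice condition, Blackwell's theorem gives $U(T_n)-U(T_n-\eta)\to\eta/\mu$ almost surely, with $1/\infty=0$. The convergence is dominated by $U(\eta)$, so (\ref{EV}) yields $\E V_n\to\lambda/\mu$. This is the limit conjectured in \cite{GINR} and established, for $\mu<\infty$, in \cite{GIR}.

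\end{document}
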